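\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\AUT{\operatorname{\sf AUT}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{A general limit theorem for self-avoiding polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a locally finite, connected, quasi-transitive graph with one end, and let $p_n$ be the number of self-avoiding polygons of length $n$ through a vertex lying on a double ray. The upper limit of $p_n^{1/n}$ is called the polygon constant. Whether it is a true limit was left open by Grimmett, even for graphs of sub-exponential growth with a suitable $\Z^2$-action. We show that for every such $X$, amenable or not, there is an integer $d$ which divides the length of every long polygon and for which $p_n^{1/n}$ converges along the multiples of $d$. If $X$ is transitive, then $d=2$ in the bipartite case and $d=1$ otherwise, and the same limit governs self-avoiding walks between any two vertices at distance $o(n)$. As an example we consider the regular tessellations of the hyperbolic plane.
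\end{abstract}

\maketitle

\section{Introduction and results}

Let $X$ be an infinite, connected, locally finite, quasi-transitive graph. A walk on $X$ is \emph{self-avoiding} (a SAW) if its vertices are distinct. A \emph{polygon} is a closed walk of length at least $3$ which is self-avoiding up to its last step. By a sub-multiplicativity argument of {\sc Hammersley} \cite{Ham57}, the $n$-th root of the number of SAWs of length $n$ from a given vertex converges to the connective constant $\mu(X)$. There is no such argument for the number $p_{n,v}$ of polygons of length $n$ starting at $v$, and the \emph{polygon constant} is defined as an upper limit,
\begin{equation}\label{eq:pi}
\pi(X)=\limsup_{n\to\infty}p_n^{1/n},\qquad\text{where } p_n=\max_{v\in X}p_{n,v}.
\end{equation}

For the hypercubic lattices, {\sc Hammersley} \cite{Ham61} proved that $p_n^{1/n}$ converges along the even integers and that the limit is $\mu(X)$. Convergence comes from concatenation: two polygons are placed side by side and merged along a pair of parallel extreme edges. This construction, and the corresponding result for walks with fixed endpoints, can be found in {\sc Madras and Slade} \cite[Section 3.2]{MS}. It depends on the geometry of the lattice.

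Work on other graphs has concentrated on comparing the upper limit \eqref{eq:pi} with $\mu(X)$. The strict inequality $\pi(X)<\mu(X)$ was proved for hyperbolic tessellations by {\sc Madras and Wu} \cite{MW} and {\sc Panagiotis} \cite{Pan}, and for a large class of graphs with infinitely many ends by {\sc Lehner, Lindorfer and Panagiotis} \cite{LLP}. The closest result to ours is due to {\sc Grimmett} \cite{Gri}. He proved $\pi(X)=\mu(X)$ for graphs of sub-exponential growth which carry a so-called square graph height function. He pointed out that the lower limit remains undetermined even for these graphs, because a proof of convergence is missing.

We prove convergence for all one-ended quasi-transitive graphs, without any assumption on growth, amenability or height functions. Theorem \ref{thm:main} states that there is a period $d$ which divides the length of every long polygon, and that $p_{n,v}^{1/n}\to\pi(X)$ along the multiples of $d$. For transitive graphs the period is $2$ or $1$, according to whether the graph is bipartite. Theorem \ref{thm:ends} gives the same limit for SAWs whose endpoints are prescribed at distance $o(n)$. We make no new claim about the relation between $\pi(X)$ and $\mu(X)$.

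Our starting point is the proof of the general bridge theorem by {\sc Lindorfer} \cite{Lin}. Having no reflection with which to unfold a walk as in \cite{HW}, he cuts it at its extreme heights and glues the ascending pieces into one walk and the descending pieces into another. A polygon consists of one ascending and one descending arc with the same endpoints. If the arcs of many polygons are sorted in this way, the two resulting walks have the same displacement and can serve as the two sides of a single polygon. We move them apart by a translation, as is done with two tubes of bridges in \cite{Gri}. This provides a concatenation in graphs of quadratic growth.

In graphs of faster growth a height function need not exist. There we use the distance from a vertex as a height along one thin walk, and attach randomly placed polygons to this walk at different heights. Short random shifts were used by {\sc Hamana and Kesten} \cite{HK} to reduce the overlap of two random walk ranges. In both cases a last step corrects the length exactly.

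In Section \ref{sec:hyp} we apply the theorem to hyperbolic tessellations and calculate the limit of their polygon constants for large degree, which was asked for in \cite{Pan}.

\section{Terminology and preliminaries}

We denote by $\mathcal X_1$ the class of simple, infinite, connected, locally finite, quasi-transitive graphs with \emph{one end}. The last condition means that removing finitely many vertices always leaves exactly one infinite component. Throughout, $X\in\mathcal X_1$ has maximal degree $\Delta$ and $\pi=\pi(X)$. Constants implied by $O(\cdot)$ depend only on $X$ and on parameters shown as subscripts.

We write $B(v,r)$ for the ball of radius $r$ around $v$ and put $V(r)=\max_v\abs{B(v,r)}$. The set of vertices at distance at most $r$ from a set $W$ is $N_r(W)$. The length of a walk $\omega$ is $\abs{\omega}$, and we identify a walk with its set of vertices where convenient. The number of SAWs of length $n$ from $x$ to $y$ is $c_n(x,y)$. A \emph{$U$--$U'$ path} is a SAW which meets $U$ only in its first and $U'$ only in its last vertex. \emph{Rays} and \emph{double rays} are one-way and two-way infinite SAWs. Polygons are oriented, and the first vertex of a polygon is called its \emph{root}. Changing the root shows that
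\begin{equation}\label{eq:reroot}
\text{every vertex lies on at most $\ell p_\ell$ polygons of length $\ell$.}
\end{equation}

We use the following consequence of known structure theorems.

\begin{theorem}[\cite{Tro,ST,TT}]\label{thm:growth}
Every $X\in\mathcal X_1$ satisfies one of the following.
\begin{enumerate}
\item[(i)] There is $c>0$ such that $\abs{B(v,r)}\ge cr^3$ for all $v$ and $r$.
\item[(ii)] A subgroup of $\AUT(X)$ isomorphic to $\Z^2$ acts freely on $X$ with finitely many orbits.
\end{enumerate}
\end{theorem}

Indeed, joining nearby vertices of one orbit gives a transitive graph quasi-isometric to $X$. By \cite[Corollary 1.5]{TT}, either (i) holds or its growth is at most quadratic. In the second case it is quasi-isometric to a virtually nilpotent group \cite{Tro}. Linear growth would give two ends, so the growth is quadratic. By \cite{ST}, a quasi-transitive graph of quadratic growth admits a quasi-transitive group of automorphisms isomorphic to $\Z^2$. An element of this group which fixes a vertex fixes its whole orbit. Some power of it then fixes every vertex, so the element is trivial.

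In both cases balls grow at least quadratically. The next lemma is a local form of the well-known fact that $X$ contains arbitrarily many disjoint rays.

\begin{lemma}\label{lem:local}
For every $j\ge1$ there is an integer $\rho=\rho(j)$ with the following property. Let $W$, $U$, $U'$ be connected sets of vertices such that $U$ and $U'$ both meet $W$ and have at least $\rho$ elements. Then for every set $S$ with $\abs S<j$ there is a $U$--$U'$ path in $N_\rho(W)\setminus S$. In particular, by Menger's theorem, $N_\rho(W)$ contains $j$ disjoint $U$--$U'$ paths.
\end{lemma}

\begin{proof}
Let $D(x,s)$ be the complement of the infinite component of $X\setminus B(x,s)$. This set is finite. Let $\partial D(x,s)$ consist of its neighbours in that component. By quasi-transitivity there is $f(s)>s$ such that, for every $x$, the ball $B(x,f(s))$ contains $D(x,s)\cup\partial D(x,s)$, and any two vertices of $\partial D(x,s)$ are joined in $B(x,f(s))\setminus D(x,s)$.

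Cover $S$ by balls of a common radius $s$, starting with $s=0$. As long as two centres are at distance at most $2f(s)$, discard one of them and replace $s$ by $s+2f(s)$. After fewer than $j$ steps we have centres $x_i$ such that the sets $D_i=D(x_i,s)$ cover $S$ and the balls $B(x_i,f(s))$ are disjoint. Moreover $f(s)\le R$ for some $R$ depending only on $j$. Choose $\rho>\max\{V(R),4R\}$.

Let $w\in U\cap W$. If $w$ lies in no $D_i$, put $u=w$. If $w\in D_i$, then $U$ is connected and larger than $D_i$, so it leads from $w$ through $D_i$ to a vertex $u\in\partial D_i$. In both cases $u\in U$ lies in none of the sets $D_i$ and is joined to $W$ within $N_{2R}(W)$. Choose $u'\in U'$ in the same way, and join $u$ to $u'$ by a walk in $N_{2R}(W)$.

Each passage of this walk through a set $D_i$ is preceded and followed by a vertex of $\partial D_i$. Replace it by a detour in $B(x_i,f(s))\setminus D_i$. The new walk lies in $N_{4R}(W)$ and avoids $S$.
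\end{proof}

Two distinct vertices $x,y$ form a \emph{free pair} if they are the starting points of disjoint rays. Consecutive vertices of a double ray form a free pair. If $X$ is $2$-connected, then all pairs are free, by Menger's theorem and compactness. Given a free pair, we call $\dist(x,v)$ the \emph{level} of the vertex $v$.

\begin{lemma}\label{lem:backbone}
There is a constant $K$ such that for every free pair $x,y$ and every $N\ge\dist(x,y)$ there is a SAW $C$ from $x$ to $y$ which has length at most $KN$, meets each of the levels $0,\dots,N$, and has at most $K$ vertices on any level.
\end{lemma}

\begin{proof}
Let $\rho=\rho(2)$. Let $W$ be the union of a geodesic from $x$ to $y$ and a geodesic $(x=x_0,\dots,x_{N+\rho})$, and put $U'=\{x_N,\dots,x_{N+\rho}\}$. Let $U_x$ and $U_y$ consist of the first $\rho$ vertices of the two disjoint rays. Both sets lie in $N_\rho(W)$, and any given vertex misses one of them. By Lemma \ref{lem:local}, no single vertex separates $\{x,y\}$ from $U'$ in $N_\rho(W)$.

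Menger's theorem gives two disjoint $\{x,y\}$--$U'$ paths in $N_\rho(W)$. Joining their ends along $U'$ gives $C$. The set $N_\rho(W)$ has at most $2(2\rho+1)V(\rho)$ vertices on each level and none above level $N+2\rho$, which yields the bounds.
\end{proof}

We call such a walk $C$ a \emph{backbone} of height $N$. The backbone of an adjacent free pair can be closed to a polygon. Since $X$ contains a double ray, there are arbitrarily long polygons, and so $1\le\pi\le\Delta$.

Let $I$ be an interval of levels. The \emph{strands} of $C$ in $I$ are the maximal sub-walks of $C$ whose levels lie in $I$. A strand starts at $x$ or on one of the two extreme levels of $I$, so there are at most $2K+1$ strands. For $q\ge1$ put
\[
\rho_q=\rho\bigl(q(2K+1)+1\bigr).
\]

\begin{definition}\label{def:splice}
Let $P$ be a polygon disjoint from the backbone $C$, where both have at least $\rho_q$ vertices. Let $W$ be a SAW meeting both, and let the interval $I$ contain all levels of $N_{\rho_q}(W)$. By Lemma \ref{lem:local} and the pigeonhole principle, $N_{\rho_q}(W)$ contains $q+1$ disjoint $P$--$C$ paths ending on the same strand of $C$ in $I$.

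Choose two of these paths and one of the two arcs of $P$ between their starting points. Replace the part of the strand between their ends by the two paths and the arc. We say that the resulting SAW from $x$ to $y$ is obtained by \emph{splicing} $P$ into $C$.
\end{definition}

A splicing removes at most $K\abs I$ vertices and adds only vertices of $P\cup N_{\rho_q}(W)$. Several splicings can be carried out simultaneously if their intervals $I$ are disjoint and their sets $P\cup N_{\rho_q}(W)$ are disjoint.

Suppose that $P$ has length $\ell$. Two of the $q+1$ starting points are joined by an arc of length at most $\ell/q$. If we use these two paths and the complementary arc, we call the splicing \emph{economical}. Let $\omega$ be a SAW containing this complementary arc. Then
\begin{equation}\label{eq:recover}
\text{$\omega$ and the root of $P$ leave at most $2\ell^2\Delta^{\ell/q}$ possibilities for $P$.}
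\end{equation}
To see this, specify the positions in $P$ of the two ends of the arc, the direction in which $\omega$ traverses it, and the steps of $P$ outside the arc. Then $P$ can be traced from its root, reading off the remaining steps from $\omega$.

\begin{definition}\label{def:period}
The \emph{period} $d=d(X)$ is the greatest common divisor of the lengths of all polygons of length at least $\rho_2$. An integer $n$ is \emph{admissible} for a free pair $x,y$ if every SAW from $x$ to $y$ of length at least $\rho_2$ has length congruent to $n$ modulo $d$.
\end{definition}

Theorem \ref{thm:main} will show that $d$ does not depend on the choice of $K$ and $\rho$.

\section{The limit theorem}

The following result is the main theorem of \cite{Gri}. A \emph{square graph height function} is a graph height function in the sense of \cite{Lin}, together with a height-preserving central element of its group which fixes no finite set of vertices.

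\begin{theorem}[Thm.\ 3.2 in \cite{Gri}]\label{thm:gri}
Let $X$ be a quasi-transitive graph of sub-exponential growth with a square graph height function. Then $\limsup_n p_{n,v}^{1/n}=\mu(X)$. For every $\epsilon>0$ there is an arithmetic sequence along which $\liminf p_{n,v}^{1/n}\ge\mu(X)-\epsilon$.
\end{theorem}

Our main results are the following.

\begin{theorem}[General Limit Theorem]\label{thm:main}
Let $X\in\mathcal X_1$ have period $d$. The length of every sufficiently long polygon is divisible by $d$, and for every vertex $v$ on a double ray
\[
\lim_{n\to\infty}p_{dn,v}^{1/(dn)}=\pi(X).
\]
If $X$ is $3$-connected, and in particular if $X$ is transitive, then $d=2$ if $X$ is bipartite and $d=1$ otherwise.
\end{theorem}

\begin{theorem}\label{thm:ends}
Let $X\in\mathcal X_1$ be $3$-connected, and let $x_n\ne y_n$ be vertices with $\dist(x_n,y_n)=o(n)$. If $X$ is bipartite, consider only those $n$ which have the parity of $\dist(x_n,y_n)$. Then
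\[
c_n(x_n,y_n)^{1/n}\longrightarrow\pi(X).
\]
\end{theorem}

By compactness, a vertex which is not on a double ray lies on only finitely many polygons, so nothing is lost by excluding it.

The graphs of Theorem \ref{thm:gri} have one end. Indeed, infinitely many ends would force exponential growth, and two ends would force the level sets of the height function to be finite. All their vertices lie on double rays. For these graphs we therefore obtain $p_{dn,v}^{1/(dn)}\to\mu(X)$, which is the statement left open in \cite{Gri}.

Theorem \ref{thm:ends} shows that on a one-ended transitive graph all generating functions $\sum_nc_n(x,y)z^n$ with $x\neq y$ have radius of convergence $1/\pi(X)$. Theorem \ref{thm:main} shows that such a graph contains cycles of every sufficiently large even length.

\begin{remark}
Subdividing every edge of $\Z^2$ into $s$ edges gives a graph of period $2s$. The assumption of one end cannot be dropped. In the free product of $\Z^6$ and the triangular lattice, every polygon lies in a copy of one factor. Even lengths therefore have growth rate $\mu(\Z^6)\ge6$, and odd lengths have growth rate at most $5$.
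\end{remark}

We begin with the two easy parts, the upper bound and the value of the period. The first is a variant of an argument of {\sc Panagiotis} \cite[proof of Theorem 4]{Pan}.

\begin{lemma}\label{lem:upper}
If $0<\dist(x_n,y_n)=o(n)$, then $\limsup_n c_n(x_n,y_n)^{1/n}\le\pi$.
\end{lemma}

\begin{proof}
Call a polygon or a closed walk of length $2$ a \emph{loop}. Let $\lambda>\pi$, and choose $A\ge1$ such that at most $A\lambda^m$ loops of length $m$ start at any vertex. Put $s=\dist(x_n,y_n)$. Extend a SAW of length $n$ from $x_n$ to $y_n$ by a fixed geodesic back to $x_n$, and erase loops in the order in which they are closed. Loops are closed only during the last $s$ steps, and in the end nothing remains.

The closing times and the lengths of the loops determine the position at which each loop was erased. Inserting the loops in reverse order, we know the root of each loop when we come to it. Hence
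\[
c_n(x_n,y_n)\le 2^sA^s\lambda^{n+s}\sum_{t\le s}\binom{n+s}{t}=\lambda^ne^{o(n)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:period}
If $X$ is $3$-connected, then $d=2$ if $X$ is bipartite and $d=1$ otherwise.
\end{lemma}

\begin{proof}
Let $Z$ be any polygon, and let $Z'$ be a polygon at distance at least $\rho_2$ from it. By Menger's theorem there are three disjoint $Z$--$Z'$ paths. They divide $Z$ into arcs of lengths $\alpha_1,\alpha_2,\alpha_3$.

The two paths at the ends of the $i$-th arc, together with an arc of $Z'$, can be completed to a polygon in two ways: by the $i$-th arc, or by its complement in $Z$. Both polygons have length at least $\rho_2$, so $d$ divides the difference $\abs Z-2\alpha_i$ of their lengths. Summing over $i$ shows that $d$ divides $\abs Z$.

The ends of an edge are joined by two further internally disjoint paths, of lengths $a$ and $a'$, say. Then $d$ divides $a+1$, $a'+1$ and $a+a'$, so it divides $2$. As $d$ divides the length of every polygon, the claim follows.
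\end{proof}

The rest of the section is devoted to the lower bound. We first treat case (ii) of Theorem \ref{thm:growth}, where we sort ascending and descending arcs as announced in the introduction.

In this case let $o_1,\dots,o_M$ represent the orbits of $\Z^2$, and define $\Phi\colon X\to\Z^2$ by $\Phi(go_i)=g$. Then $\Phi(gv)=g+\Phi(v)$, and every fibre of $\Phi$ has $M$ elements. There is a constant $L$ such that the coordinates of $\Phi$ change by at most $L$ along an edge. There is also a constant $D$ such that $\dist(u,v)\le D$ whenever $\Phi(u)-\Phi(v)$ is a unit vector. We call the first coordinate $h$ of $\Phi$ the \emph{height}.

\begin{lemma}\label{lem:stacks}
Assume case {\rm(ii)} and let $\delta>0$. For every sufficiently large $m$ there is $m'\in[(1-\delta)m,m]$ with $p_{m'}\ge\pi^me^{-\delta m}$.
\end{lemma}

\begin{proof}
Let $\ell$ be a large term of a sequence along which $p_\ell^{1/\ell}\to\pi$. Along a polygon of length $\ell$, one of the two coordinates of $\Phi$ varies by at least $\sqrt{\ell/M}-1$, which exceeds $2LD$. After possibly exchanging the coordinates, we may assume that this is the height for at least half of the $p_\ell$ polygons at a suitable root.

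Move the root of each such polygon to a lowest vertex, and translate this vertex to one of the $o_i$. This map is at most $\ell$-to-one. There are then $O(\ell^2)$ possible positions for a highest vertex. We obtain a family $\mathcal P$ of at least $p_\ell/\ell^4$ polygons of length $\ell$ with a common lowest vertex $u^-$, which is their root, and a common highest vertex $u^+$. Here $h(u^+)-h(u^-)>2LD$.

Let $g\in\Z^2$ satisfy $\Phi(gu^-)=\Phi(u^+)+(1,0)$, and let $\gamma$ be a geodesic from $u^+$ to $gu^-$. Fix $P_0=P_{k+1}\in\mathcal P$ and take any $P_1,\dots,P_k\in\mathcal P$. The polygons $Q_i=g^iP_i$ occupy disjoint ranges of heights. For $0\le i\le k$, the walk $g^i\gamma$ contains a $Q_i$--$Q_{i+1}$ path $\nu_i$. Its heights are within $LD$ of $h(g^iu^+)$. So the paths $\nu_i$ are disjoint, and $\nu_i$ meets no polygon other than $Q_i$ and $Q_{i+1}$.

For $1\le i\le k$, the paths $\nu_{i-1}$ and $\nu_i$ meet $Q_i$ in two distinct vertices. These cut $Q_i$ into an arc $Q_i^+$ which ascends from $\nu_{i-1}$ to $\nu_i$ and an arc $Q_i^-$ which descends. Sort these arcs into two SAWs,
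\[
\omega_+=\nu_0\,Q_1^+\,\nu_1\cdots Q_k^+\,\nu_k,\qquad
\omega_-=\bar\nu_k\,Q_k^-\,\bar\nu_{k-1}\cdots Q_1^-\,\bar\nu_0,
\]
where a bar denotes reversal.

The images under $\Phi$ of all $Q_i$ and $\nu_i$ lie within distance $O_\ell(1)$ of the line $\mathbb Rg$, and the first coordinate of $g$ is positive. Hence there is $t=O_\ell(1)$, independent of $k$ and of the $P_i$, such that $\tau=(0,t)$ moves the union of all $Q_i$ and $\nu_i$ off itself.

There is a walk of length at most $tD$ from $u^-$ to $\tau u^-$ whose heights are within $LD$ of $h(u^-)$. It contains a $Q_0$--$\tau Q_0$ path, and this path meets none of the other polygons, none of the $\nu_i$, and none of their translates by $\tau$. In the same way we find a $Q_{k+1}$--$\tau Q_{k+1}$ path near the height of $g^{k+1}u^+$. These two paths, together with arcs of the four end polygons, close $\omega_+$ and $\tau\omega_-$ to a polygon $Z$. It is rooted at the first vertex of $\omega_+$, which lies on $P_0$, and
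\[
k\ell\le\abs Z\le k(\ell+2D)+O_\ell(1).
\]

From $Z$ and the lengths of its successive pieces we recover both arcs of each $Q_i$, and hence each $P_i$ up to orientation. So at most $O_\ell(1)(2\ell^4)^k$ tuples $(P_1,\dots,P_k)$ give the same $Z$. There are $O_\ell(k)$ possibilities for the root and the length of $Z$. Thus some $m'$ in the above range satisfies
\[
p_{m'}\ge\frac{1}{O_\ell(k)}\left(\frac{p_\ell}{2\ell^8}\right)^k.
\]
Given $m$, take the largest $k$ for which this range lies below $m$. As $m\to\infty$ we have $k/m\to1/(\ell+2D)$. Since $(p_\ell/(2\ell^8))^{1/(\ell+2D)}\to\pi$ and $\ell/(\ell+2D)\to1$ along our sequence, the lemma follows by fixing $\ell$ large enough.
\end{proof}

We return to arbitrary $X\in\mathcal X_1$. The next lemma allows us to correct the length of a walk exactly.

\begin{lemma}\label{lem:adjust}
There are constants $R,\kappa>0$ such that the following holds for all large $N$. Let $C$ be a backbone which meets all levels of an interval $J$ of $N$ levels. Then there is an integer $b=O(N)$ such that, for every multiple $e$ of $d$ with $0\le e\le\kappa N$, the length of $C$ can be changed by exactly $b+e$ through simultaneous splicings. These splicings have their intervals in $J$ and add only vertices of $N_R(C)$ with levels in $J$.
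\end{lemma}

\begin{proof}
Fix polygons $Z_1,\dots,Z_t$ of lengths at least $\rho_2$ whose lengths have greatest common divisor $d$. Choose $r_1$ such that every ball of radius $r_1$ contains a copy of each $Z_s$ under $\AUT(X)$.

Let $w\in C$. As $C$ has at most $K$ vertices on each level, only $O(r)$ vertices of $B(w,r)$ lie in $N_{r_1}(C)$. Balls grow at least quadratically, so a copy of $Z_s$ disjoint from $C$ can be found within bounded distance of $w$. Let $W$ be a geodesic from $w$ to this copy. There is a constant $R$ such that the copy and $N_{\rho_2}(W)$ lie in $B(w,R)$.

Divide $J$ into $\lfloor N/(2R+1)\rfloor$ intervals of $2R+1$ levels and a remainder, and assign the intervals to $Z_1,\dots,Z_t$ in turn. In each interval choose $w\in C$ on the middle level and a copy of the assigned polygon as above. Definition \ref{def:splice} with $q=2$ provides three paths, which divide the copy into arcs of lengths $\alpha_1,\alpha_2,\alpha_3$.

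The triple $(\alpha_1,\alpha_2,\alpha_3)$ takes boundedly many values. So there is a constant $\kappa_1>0$ such that, for each $s$, we can form at least $\kappa_1N$ disjoint groups, each consisting of three intervals assigned to $Z_s$ which have the same triple.

In the $i$-th interval of every group, splice in the $i$-th arc, using the two paths at its ends. Altogether this changes the length by some $b_0=O(N)$. If in one group we replace all three arcs by their complements, the length increases by
\[
\sum_{i=1}^3\bigl(\abs{Z_s}-2\alpha_i\bigr)=\abs{Z_s}.
\]
We can therefore achieve every change $b_0+\sum_sk_s\abs{Z_s}$ with integers $0\le k_s\le\kappa_1N$.

There is a multiple $e_0$ of $d$ such that every multiple of $d$ from $e_0$ on is a non-negative integer combination of the numbers $\abs{Z_s}$. If such a multiple is at most $\kappa_1N$, then so are the coefficients. The lemma follows with $b=b_0+e_0$ and $\kappa=\kappa_1/2$.
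\end{proof}

\begin{proposition}\label{prop:lower}
For every sufficiently small $\epsilon>0$ there is $n_0$ with the following property. If $n\ge n_0$ is admissible for a free pair $x,y$ with $\dist(x,y)\le\epsilon n$, then
\begin{equation}\label{eq:lower}
c_n(x,y)\ge\pi^ne^{-O(\epsilon)n}.
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
N=\lceil\epsilon n\rceil,\qquad \delta=\min\{\kappa,1\}\,\epsilon/5,\qquad q=\lceil1/\delta\rceil.
\]
Let $C$ be a backbone of height $3N$ from $x$ to $y$, and let $T=N_R(C)$. The set $T$ has $O(1)$ vertices on each level. We shall take for $J$ one of the intervals $[0,N)$ and $[2N,3N)$. With $b$ from Lemma \ref{lem:adjust}, put $m=n-\abs C-b$. Since $\abs C+b$ is the length of a walk and is $O(N)$, we have $n-O(\epsilon n)\le m\le n$.

Suppose that we have simultaneous economical splicings, with parameter $q$, such that
\begin{enumerate}
\item[(a)] their polygons avoid $T$ and their intervals avoid $J$, and
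\item[(b)] they change the length of $C$ by an amount in $[m-5\delta n,m]$.
\end{enumerate}
By (a), they can be combined with the splicings of Lemma \ref{lem:adjust}. For $e=0$ this gives a SAW from $x$ to $y$ whose length $n'$ lies in $[n-\kappa N,n]$, by (b). As $n$ is admissible, $d$ divides $n-n'$. Taking $e=n-n'$ instead, we obtain a SAW $\omega$ from $x$ to $y$ of length exactly $n$. It remains to construct enough such splicings. All thresholds below are independent of $x$ and $y$.

\smallskip
\emph{Case} (i). Let $J=[0,N)$. Choose $\ell$ with $p_\ell\ge\pi^\ell e^{-\delta\ell}$, large in terms of $\delta$ but independent of $n$. Let $\mathcal O$ be an orbit of vertices $v$ with $p_{\ell,v}=p_\ell$, and put
\[
r=\lceil\ell^{4/5}\rceil,\qquad k=\lfloor(1-\delta)m/\ell\rfloor.
\]
For large $\ell$ we have $r\ge\rho_q$ and $k(4r+1)\le N$. So $[2N,3N)$ contains $k$ consecutive intervals $I_1,\dots,I_k$ of $4r+1$ levels each. Choose $w_i\in C$ on the middle level of $I_i$, and let $A_i=B(w_i,r)\cap\mathcal O$. Every vertex is within bounded distance of $\mathcal O$, so $\abs{A_i}\ge c'r^3$ for a constant $c'>0$.

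Let $P_1,\dots,P_k$ be independent, with $P_i$ uniform among the $\abs{A_i}p_\ell$ polygons of length $\ell$ rooted in $A_i$. Let $W_i$ be a geodesic from $w_i$ to the root of $P_i$, chosen by a fixed rule, and put $Y_i=P_i\cup N_{\rho_q}(W_i)$. The set $N_{\rho_q}(W_i)$ has its levels in $I_i$ and has $O_\delta(r)$ elements. In particular $\abs{Y_i}\le2\ell$ for large $\ell$.

Call $i$ \emph{good} if $P_i$ avoids $T$ and all $Y_{i'}$ with $i'\neq i$. All levels of $Y_i$ are within $2\ell$ of the level of $w_i$. Hence only $O(\ell)$ vertices of $T$ and $O(\ell/r)$ of the sets $Y_{i'}$ are within reach of $P_i$. By \eqref{eq:reroot}, a given vertex lies on $P_i$ with probability at most $\ell/\abs{A_i}$. Conditioning on the other polygons, we find that $i$ fails to be good with probability
\[
O\Bigl(\frac{\ell^2}{r}\cdot\frac{\ell}{r^3}\Bigr)=O(\ell^{-1/5}).
\]
Let $\ell$ be so large that this is at most $\delta/2$. By Markov's inequality, at least half of all tuples $(P_1,\dots,P_k)$ have at least $(1-\delta)k$ good indices.

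Take such a tuple. The sets $Y_i$ with $i$ good are disjoint, so we can splice all the corresponding $P_i$ economically and simultaneously. Condition (a) holds. Each splicing changes the length by an amount between $(1-\delta)\ell-O(r)$ and $\ell+O_\delta(r)$, and thus between $(1-2\delta)\ell$ and $(1+\delta)\ell$. For large $n$ this gives (b).

To recover the tuple from $\omega$, specify the set of good indices and all roots. Then use \eqref{eq:recover} for the good polygons, and list the steps of the others. This shows that at most
\[
2^k\,(2\ell^2\Delta^{\delta\ell})^k\,\Delta^{\delta k\ell}\prod_i\abs{A_i}
\]
tuples give the same $\omega$. Consequently
\[
c_n(x,y)\ge\frac12\left(\frac{p_\ell}{4\ell^2\Delta^{2\delta\ell}}\right)^k.
\]
We may assume $4\ell^2\le e^{\delta\ell}$. Since $n-O(\epsilon n)\le k\ell\le n$ and $1\le\pi\le\Delta$, we obtain \eqref{eq:lower}.

\smallskip
\emph{Case} (ii). Here a single polygon suffices. Let $w$ be a vertex of $C$ of maximal height $h$. Let $J$ be one of the two intervals whose distance from the level of $w$ is at least $N/2$. Lemma \ref{lem:stacks}, applied to $\lfloor(1-\delta)m\rfloor$, gives
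\[
\ell\in[(1-3\delta)m,(1-\delta)m]\quad\text{with}\quad p_\ell\ge\pi^ne^{-O(\epsilon)n}.
\]

Consider the $p_\ell$ polygons of length $\ell$ at a suitable root. Translate each of them so that one of its lowest vertices $u$ satisfies $\Phi(u)=\Phi(w)+(LR+1,0)$. The translates $P$ are distinct, because the action is free, and they avoid $T$. A geodesic $W$ from $w$ to $u$ has length $O(1)$. So for large $n$ the levels of $N_{\rho_q}(W)$ form an interval of size $O_\delta(1)$ which avoids $J$.

Splice $P$ economically. Condition (a) holds. The length changes by an amount between $(1-\delta)\ell-O_\delta(1)$ and $\ell+O_\delta(1)$, which gives (b). The root of $P$ is one of $O(\ell^2)$ vertices. By \eqref{eq:recover},
\[
c_n(x,y)\ge\frac{p_\ell}{O(\ell^4)\,\Delta^{\delta\ell}},
\]
and \eqref{eq:lower} follows.
\end{proof}

We can now finish the proofs of both theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
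The first claim holds by Definition \ref{def:period}. Let $y$ be a neighbour of $v$ on a double ray. A SAW from $v$ to $y$ of length at least $\rho_2$ can be closed to a polygon, so $dn-1$ is admissible for the free pair $v,y$. We have $p_{dn,v}\ge c_{dn-1}(v,y)$ for large $n$. Proposition \ref{prop:lower} with $\epsilon\to0$ therefore gives $\liminf_np_{dn,v}^{1/(dn)}\ge\pi$. The upper limit is at most $\pi$ by \eqref{eq:pi}.

The value of $d$ for $3$-connected graphs is given by Lemma \ref{lem:period}. One-ended transitive graphs are $3$-connected by a result of {\sc Babai} \cite{Bab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
All pairs are free, and by Lemma \ref{lem:period} the values of $n$ under consideration are admissible. The lower bound follows from Proposition \ref{prop:lower} with $\epsilon\to0$, and the upper bound is Lemma \ref{lem:upper}.
\end{proof}

\section{Polygons in hyperbolic tessellations}\label{sec:hyp}

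For $(\Delta-2)(k-2)>4$, let $H(\Delta,k)$ be the graph of the tessellation of the hyperbolic plane by regular $k$-gons, with $\Delta$ of them meeting at each vertex. This graph is transitive and one-ended, and it is bipartite exactly when $k$ is even. By Theorem \ref{thm:main}, $p_n^{1/n}$ converges along the even integers if $k$ is even, and along all integers if $k$ is odd. By \cite{Pan}, the limit is strictly smaller than the connective constant.

{\sc Panagiotis} \cite{Pan} asked whether $\pi(H(\Delta,k))$ converges as $\Delta\to\infty$, and suggested the value $(k-1)/(k-2)$. A direct count of trees of faces gives a larger value.

\begin{proposition}
Let $k\ge3$ and $\theta=(k-1)^{k-1}/(k-2)^{k-2}$. Then
\[
\lim_{\Delta\to\infty}\pi\bigl(H(\Delta,k)\bigr)=\theta^{1/(k-2)}.
\]
\end{proposition}

\begin{proof}
A polygon of length $n$ bounds a disc with, say, $F$ faces and $G$ interior vertices. Euler's formula gives $(k-2)F=n+2G-2$, and counting corners of faces gives $kF\ge\Delta G+n$. Hence
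\[
G\le\frac{2n}{(k-2)\Delta-2k}.
\]
The faces of the disc form a connected set in the dual graph, which is $k$-regular. Spanning trees of such sets lift to the $k$-regular tree, so there are at most $\theta^{F+o(F)}$ connected sets of $F$ faces containing a given face. This proves the upper bound.

For the lower bound, fix $m\ge2$. Consider discs without interior vertices which are made of $m$ copies of a $k$-gon and stand on a given side of a root edge. They are counted by the Fuss--Catalan number
\[
t_m=\frac1{(k-2)m+1}\binom{(k-1)m}{m}=\theta^{m+o(m)}.
\]
In each such disc fix a boundary edge disjoint from the root edge, and glue the root edge of the next disc to it. Chains of $i$ discs give $t_m^{\,i}$ different discs, in which every vertex lies on at most $2m$ faces.

Let $\Delta\ge4m$ and lay out such a chain in the tessellation, starting from a fixed edge. No interior angle exceeds a straight angle, so the chain is convex and embedded. Its boundary is a polygon of length $(k-2)im+2$ through a fixed vertex. Thus $\pi(H(\Delta,k))\ge t_m^{1/((k-2)m)}$, and we let $m\to\infty$.
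\end{proof}

The limit is $4$ for triangles and $3\sqrt3/2\approx2.598$ for quadrilaterals. For $k\ge4$ it exceeds, by the factor $(k-2)^{1/(k-2)}$, an upper bound stated without proof after the question in the arXiv version of \cite{Pan}.

\end{document}
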